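\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathrsfs,fullpage}
\usepackage[all]{xy}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Baut}{BAut}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator*{\colim}{colim}
\def\CE{\mathrm{CE}}
\def\Harr{\mathrm{Harr}}
\def\Lie{\mathrm{Lie}}
\def\Mod{\mathrm{Mod}}
\def\Sp{\mathrm{Sp}}
\def\A{\mathscr A}
\def\C{\mathscr C}
\def\M{\mathscr M}
\def\X{\mathscr X}
\def\LL{\mathfrak L}
\def\one{\mathbf 1}
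\def\Z{\mathbb Z}
\def\Q{\mathbb Q}

\begin{document}
\title{Models for classifying spaces at all chromatic heights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Lazarev's Chevalley--Eilenberg and Harrison models for the classifying space $\Baut(F)$ are extended from rational homotopy theory to every chromatic height $n$. Let $F$ be a connected finite complex with arbitrary fundamental group, or any connected space of height at most $n$. We prove that the $v_n$-periodic homotopy type of $\Baut(F)$ is given by the homotopy fixed points of the Chevalley--Eilenberg complex of the spectral Lie model of $F$. The acting group is the loop group of the part of $F$ of height less than $n$. We give sharp conditions under which the fixed points can be omitted, and determine exactly when the Harrison complexes are models as well.
\end{abstract}
\maketitle
\tableofcontents

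\section{Introduction}
Fibrations with fiber $F$ are classified by the space $\Baut(F)$ \cite{Sta}, and fibrations with a section by $\Baut_*(F)$. Rational models for the universal covers of these spaces go back to \cite{Sul,SS,Tan}. Lazarev expressed them through derived functors \cite[Theorem 5.1]{Laz}. Let $F$ be a rational nilpotent space of finite type, with Lie model $L$ and Sullivan model $A$. He showed that the simply connected covers of the Chevalley--Eilenberg complex $\Sigma C_{\CE}(L,L)$ and of the Harrison complex $\Sigma C_{\Harr}(A,A)$ are Lie models for the universal cover of $\Baut(F)$, and that the truncated complexes play the same role for $\Baut_*(F)$. Under a further finiteness assumption he also identified the action of the fundamental group. Later work has produced models for nilpotent covers \cite{FFM}, for the whole classifying space of a simply connected finite complex \cite{BZ}, and for its relative versions \cite{BS}. All of these results are rational.

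The rational homotopy type of a space is the layer of height zero in Bousfield's chromatic tower \cite{B1,B3}. For a prime $p$ and $n\geq1$, the layer of height $n$ is the $v_n$-periodic homotopy type. By a theorem of Heuts \cite{He}, it is encoded by a Lie algebra $\LL(X)$ in $T(n)$-local spectra. Our purpose is to determine all these higher layers for classifying spaces.

Every connected space $F$ has a map $F\to P$ which splits off its part of height less than $n$. The height zero analogue is the map $F\to B\pi_1F$. Put $L=\LL(F)$ and $G=\Omega P$. The main result, Theorem \ref{main}, is an equivalence of Lie algebras
\begin{equation}\label{intro}
\LL(\Baut(F))\simeq\big(\Sigma C_{\CE}(L,L)\big)^{hG},
\end{equation}
together with its pointed version and its equivariance for the action of $\Aut(F)$. It holds for every connected finite complex. It also holds for every connected space of height at most $n$, the counterpart of a rational space. There is no assumption of nilpotence or finite type, and no connected cover is taken.

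The fixed points in (\ref{intro}) can be omitted if $F$ is $(n+1)$-connected, $\pi_{n+2}F$ is torsion, and the $v_i$-periodic homotopy of $F$ vanishes for $1\leq i<n$ (Corollary \ref{plain}). In that range Lazarev's Chevalley--Eilenberg formulas hold verbatim. None of the three conditions can be dropped (Theorem \ref{sharp} and Example \ref{three}). In particular, for $n\geq2$ no amount of connectivity suffices. The Harrison complexes behave differently: they model both classifying spaces exactly when the cochains of $F$ compute the periodic homotopy of $F$ itself (Theorem \ref{harr}). We neither use nor reprove the rational theorem, and we give no analogue of its assertion that $\pi_1\Baut(F)$ is an algebraic group.

As in \cite{SS,Laz}, the Lie structure on the Chevalley--Eilenberg complex is tied to the classification of extensions. Derivations enter through Proposition \ref{der}, a periodic version of the Block--Lazarev description of spaces of algebra maps \cite{BL}. Closely related uses of the Bousfield--Kuhn functor appear in \cite{BR,Shi}. The idea of retaining a group action on a Lie model is taken from the rational theory \cite{Sul,BZ}. The discrepancy between periodic homotopy and $T(n)$-homology, which is responsible for $G$, is studied in \cite{B2,B3,BHS}.

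The rest of this section collects the results that we quote and some consequences. Section 2 treats derivations, and Section 3 classifies extensions. The models are constructed in Section 4. Section 5 shows that the hypotheses are needed, and Section 6 lists two open problems.

\subsection{Notation and conventions}
We work with $\infty$-categories and fix a prime $p$ and an integer $n\geq1$. Spaces are not assumed to be $p$-local. Let $\C$ be the category of $T(n)$-local spectra, with unit $\one$, and put $\one[X]=L_{T(n)}\Sigma^\infty_+X$. A space $X$ is \emph{$T(n)$-acyclic} if $\one[X]\to\one$ is an equivalence. We write $\Map$ for mapping spaces and $\map$ for mapping spectra. Spaces of self-maps are pointed by the identity. A diagram indexed by a pointed connected space $P$ is the same as an object with an action of $\Omega P$, and its limit is the object of homotopy fixed points.

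By $\Lie$ we denote the category of algebras in $\C$ over the spectral Lie operad. As in \cite{He}, the bracket has degree $-1$. The forgetful functor $\Lie\to\C$ is conservative and preserves limits and geometric realizations.

\subsection{Periodic homotopy types}
For $m\geq1$, a \emph{type $m$ complex} is a simply connected finite suspension whose reduced homology is a finite $p$-group, and which is $K(i)$-acyclic for $i<m$ but not for $i=m$. A space $X$ is \emph{$V$-null} if $X\to\Map(V,X)$ is an equivalence. Such spaces are closed under limits, and $X\to P_VX$ denotes the universal map to one. We use the following three groups of results.

\smallskip\noindent\textbf{(A)} \cite{Ku}, \cite[Section 2]{He}. For $i\geq1$ the Bousfield--Kuhn functor $\Phi_i$, from pointed spaces to $T(i)$-local spectra, preserves finite limits and satisfies $\Phi_i\Omega^\infty\simeq L_{T(i)}$. If $V$ is a type $i$ complex with a $v_i$ self-map $\Sigma^eV\to V$, then naturally
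\[
\Omega^\infty(\Phi_iX)^V\simeq\colim_j\Map_*(\Sigma^{je}V,X).
\]
The functor $\Omega^\infty(-)^V$ is conservative on $T(i)$-local spectra. We write $\Phi=\Phi_n$, and call $f$ a \emph{$\Phi$-equivalence} if $\Phi f$ is an equivalence.

\smallskip\noindent\textbf{(B)} Let $V$ be a type $m$ complex.
\begin{enumerate}
\item If $V'$ has type at least $m$ and is at least as highly connected as $V$, then $V$-null spaces are $V'$-null \cite[Theorem 9.15]{B1}.
\item For $X$ simply connected and $p$-local, $X\to P_VX$ is a $\Phi_i$-equivalence for $1\leq i<m$ \cite[4.6]{B3}.
\item For $X$ connected, the fiber of $X\to P_VX$ has contractible $V$-nullification \cite[Theorem 1.H.2]{DF}.
\end{enumerate}

\noindent\textbf{(C)} \cite[Theorems 2.3, 2.6 and Section 3]{He}, building on \cite{B3,EHMM}. Fix a type $n+1$ complex $W$ whose lowest nonzero homotopy group is in degree $d\geq n+2$. Call a space \emph{pure} if it is $d$-connected, its homotopy groups are $p$-torsion, and $\Phi_i$ vanishes on it for $1\leq i<n$. Let $\M$ be the category of pointed pure $W$-null spaces. There is a functor $\LL$ from pointed spaces to $\Lie$ which lifts $\Phi$ and restricts to an equivalence $\M\simeq\Lie$. The inclusion of $\M$ into the pointed $d$-connected $p$-local $W$-null spaces has a right adjoint, whose counit is a $\Phi$-equivalence.

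\smallskip
Since it lifts $\Phi$, the functor $\LL$ preserves finite limits and inverts $\Phi$-equivalences. If $X$ is pure then $P_WX$ is pure and $X\to P_WX$ is a $\Phi$-equivalence. This follows from (B2) and the fact that $P_WX$ is built from $X$ by attaching cones on suspensions of $W$.

\subsection{Spaces of bounded height}
\begin{defi}
A space has \emph{height at most $m$}, or \emph{less than $m+1$}, if it is null for some type $m+1$ complex.
\end{defi}
Rational spaces and truncated spaces have height $0$, and $P_WX$ always has height at most $n$. By (B1), finitely many spaces of height at most $m$ are null for a common type $m+1$ complex. Hence this class is closed under fibers, and under total spaces of fibrations over a connected base. By (A) and (B1), $\Phi_i$ vanishes on spaces of height less than $i$.

\begin{lem}\label{limits}\
\begin{enumerate}
\item A connected space $X$ of height at most $i$, where $i\geq1$, has height less than $i$ if $\Phi_iX=0$.
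\item Let $k\mapsto X_k$ be a diagram of pointed spaces. The map $\Phi(\lim X_k)\to\lim\Phi X_k$ is an equivalence if all $X_k$ are null for one type $n+1$ complex. It is also an equivalence if the diagram is indexed by a finitely dominated space.
\end{enumerate}
\end{lem}
\begin{proof}
Let $V'$ be a type $i+1$ complex. Choose a type $i$ complex $V$ with a $v_i$ self-map $v$. The cofiber of $v$ has type greater than $i$. By (B1) we may suspend $V$ until all $V'$-null spaces are null for this cofiber. After one more suspension, $v^*:\Map_*(V,X)\to\Map_*(\Sigma^eV,X)$ is an equivalence for every pointed $V'$-null $X$. For such $X$, (A) gives a natural equivalence
\[
\Map_*(V,X)\simeq\Omega^\infty(\Phi_iX)^V.
\]
This proves (1). It also proves the first assertion of (2), because $\Map_*(V,-)$ and $\Omega^\infty(-)^V$ preserve limits and the latter is conservative. Finally, a limit over a finitely dominated space is naturally a retract of a finite limit.
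\end{proof}

Call a space \emph{local} if it is null for $W$ and for the Moore spaces $S^2\cup_\ell e^3$, where $\ell\neq p$ is prime. Objects of $\M$ are local, and so is any union of components of a space of maps into a local space.

\begin{lem}\label{local}
If $U\in\M$ and $X$ is a pointed local space, then $\Map_*(U,X)\to\Map_{\Lie}(\LL U,\LL X)$ is an equivalence.
\end{lem}
\begin{proof}
The $d$-connected cover $X\langle d\rangle$ is $p$-local. It is $W$-null, because $\Map_*(W,X)$ is contractible and $\Map_*(W,\tau_{\leq d}X)$ is discrete. Let $X'\to X\langle d\rangle$ be the counit in (C). Both maps $X'\to X\langle d\rangle\to X$ are $\Phi$-equivalences, and both induce equivalences on $\Map_*(U,-)$. So we may replace $X$ by $X'\in\M$, and $\LL$ is fully faithful on $\M$.
\end{proof}

\section{Chevalley--Eilenberg and Harrison cohomology}
Let $\A$ be either $\Lie$ or the category of commutative algebras in $\C$. For $L\in\A$, let $\Mod_L$ be the stable category of operadic $L$-modules in $\C$. Given a module $M$ and a map $K\to L$, the spectrum of derivations $\Der(K,M)$ is defined through square-zero extensions:
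\[
\Omega^\infty\Sigma^k\Der(K,M)=\Map_{\A_{/L}}(K,L\ltimes\Sigma^kM).
\]
Let $\X$ be the category of maps $T\to L$ in $\A$ equipped with a section. Taking the fiber gives a right adjoint $u:\X\to\Mod_L$. We use the standard fact that $u$ induces an equivalence $\Sp(\X)\simeq\Mod_L$ on spectrum objects, with inverse $M\mapsto\{L\ltimes\Sigma^kM\}_k$. See \cite{BM} and \cite[Theorem 7.3.4.13]{Lu}, and \cite{HNP} for enriched operads.

\begin{defi}
The \emph{truncated Chevalley--Eilenberg complex} of a Lie algebra $L$ is $\overline C_{\CE}(L,L)=\Der(L,L)$. The \emph{Harrison complex} of a commutative algebra $A$ is $C_{\Harr}(A,A)=\Der(A,A)$. If $A$ has an augmentation with ideal $\overline A$, its \emph{truncated Harrison complex} is $\overline C_{\Harr}(A,A)=\Der(A,\overline A)$.
\end{defi}

The full Chevalley--Eilenberg complex is defined in the next section.

If $Z$ is a $T(n)$-acyclic space, then $K\to K^Z$ is an equivalence for every $K\in\A$, as one sees in $\C$. Hence all mapping spaces of $\A$ are $Z$-null, and so are those of $\A_{/L}$ and $\X$. In particular they are local.

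\begin{prop}\label{der}
For $K\in\A_{/L}$ and $T\in\X$ there is an equivalence $\Phi\Map_{\A_{/L}}(K,T)\simeq\Der(K,uT)$, where the mapping space is pointed by the section.
\end{prop}
\begin{proof}
Spectrum objects in a presentable category are the same as limit-preserving functors from its opposite to spectra \cite[Section 4.8.1]{Lu}. In these terms, the functor induced by $u$ is restriction along the left adjoint $\lambda$ of $u$, and a module $M$ corresponds to $\map_{\Mod_L}(-,M)$.

By Lemma \ref{limits}(2), the functor $\varphi=\Phi\Map_\X(-,T)$ preserves limits, so it is an object of $\Sp(\X)$. Mapping spectra in $\Mod_L$ are $T(n)$-local. Therefore, naturally in $M$,
\[
\varphi(\lambda M)\simeq\Phi\Map_{\Mod_L}(M,uT)\simeq\Phi\Omega^\infty\map_{\Mod_L}(M,uT)\simeq\map_{\Mod_L}(M,uT).
\]
Thus $\varphi$ corresponds to the module $uT$, that is, $\varphi$ is the spectrum object $\{L\ltimes\Sigma^kuT\}_k$. Evaluating on $K\amalg L\in\X$ gives the result.
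\end{proof}

\begin{cor}\label{under}
The Lie algebras $\LL\Baut_{\Lie}(L)$, $\LL\Baut(A)$ and $\LL\Baut_{\mathrm{aug}}(A)$ have underlying spectra $\Sigma\overline C_{\CE}(L,L)$, $\Sigma C_{\Harr}(A,A)$ and $\Sigma\overline C_{\Harr}(A,A)$, respectively. Here $\Aut_{\mathrm{aug}}(A)$ is the group of augmented automorphisms.
\end{cor}
\begin{proof}
For a group $H$ we have $\Phi BH\simeq\Sigma\Phi H$, and $\Phi$ sees only the component of the base point. Apply Proposition \ref{der} with $T$ equal to $L\times L$, $A\times A$ and $A\times_\one A$, each with its first projection and diagonal section.
\end{proof}

We give the two suspended Harrison complexes these Lie structures. They govern deformations of $A$ in the following sense. The space $\Baut(A)$ is local, because $W$ and the Moore spaces are suspensions of $T(n)$-acyclic spaces. So for $U\in\M$, Lemma \ref{local} identifies Lie maps $\LL U\to\Sigma C_{\Harr}(A,A)$ with families of commutative algebras over $U$ having fiber $A$ at the base point. The augmented case is the same.

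\section{Extensions of Lie algebras and their classification}
\begin{defi}
An \emph{extension} of $U$ by $L$ is a fiber sequence $L\to E\to U$ in $\Lie$. We write $\Ext(U,L)$ for the space of extensions and $\Ext^s(U,L)$ for the space of extensions with a section $U\to E$. Both are contravariant in $U$ by pullback.
\end{defi}

The following is the periodic counterpart of \cite[Theorems 3.8, 4.1 and 4.6]{Laz}.

\begin{theorem}\label{class}
Let $L$ be a Lie algebra, and write $L=\LL X$ with $X\in\M$.
\begin{enumerate}
\item The functors $\Ext(-,L)$ and $\Ext^s(-,L)$ are represented by Lie algebras $D(L)$ and $\overline D(L)$. The universal extension has the form $L\to\overline D(L)\to D(L)$, and is obtained by applying $\LL$ to $X\to\Baut_*(X)\to\Baut(X)$.
\item The underlying spectrum of $\overline D(L)$ is $\Sigma\overline C_{\CE}(L,L)$. The map $L\to\overline D(L)$ is the map $\ad$ which classifies the product extension $L\times L\to L$ with its diagonal section.
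\end{enumerate}
\end{theorem}
\begin{proof}
We first translate extensions into actions. In a stable category, passing to the \v Cech nerve is an equivalence from morphisms to groupoid objects, with inverse $Y_\bullet\mapsto(Y_0\to|Y_\bullet|)$. A square is a pullback if and only if the induced map of \v Cech nerves is cartesian. Both statements pass to $\Lie$, since the forgetful functor is conservative and preserves limits and realizations. In particular $\Omega$ is an equivalence from $\Lie$ to group objects in $\Lie$.

An extension is a pullback square from $L\to E$ to $0\to U$. So $\Ext(U,L)$ is the space of actions of $\Omega U$ on $L$. Here an action of a group object $H$ on an object $Y$ is a map of simplicial objects $Y_\bullet\to B_\bullet H$, with $Y_0=Y$, such that each vertex of $[k]$ induces an equivalence $Y_k\to B_kH\times Y$. This notion involves only finite products.

Let $H$ be the group object of $\M$ corresponding to $\Omega U$. The full subcategory $\M$ of pointed spaces is closed under finite products. So actions of $H$ on $X$ in $\M$ are the same as actions in pointed spaces with their cartesian product. A pointing of a simplicial space $Y_\bullet$ is just a point of $Y_0$, since $[0]$ is initial in $\Delta^{\mathrm{op}}$. These are therefore ordinary actions of $H$ on the unpointed space $X$, and
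\[
\Ext(U,L)\simeq\Map_{\mathrm{Grp}}(H,\Aut(X)).
\]
The powers of $\Aut(X)$ are local and the powers of $H$ lie in $\M$. Applying Lemma \ref{local} to the terms of the two bar constructions gives
\[
\Map_{\mathrm{Grp}}(H,\Aut(X))\simeq\Map_{\mathrm{Grp}(\Lie)}(\Omega U,\LL\Aut(X))\simeq\Map_{\Lie}(U,\LL\Baut(X)).
\]
By construction, a homomorphism $\Omega U\to\LL\Aut(X)$ corresponds to the restriction along it of the tautological action of $\LL\Aut(X)$ on $L$. The tautological action of $\Aut(X)$ on $X$ is given by the \v Cech nerves of $X\to\Baut_*(X)$ and $*\to\Baut(X)$, and $\LL$ preserves \v Cech nerves. Hence the equivalence is given by pulling back the extension
\[
L\to\LL\Baut_*(X)\to\LL\Baut(X).
\]
Sections of a pullback of this extension are lifts of the classifying map. So $\LL\Baut_*(X)$ represents $\Ext^s(-,L)$, which proves (1).

Since $\LL$ is fully faithful on $\M$, we have $\Aut_*(X)\simeq\Aut_{\Lie}(L)$. Corollary \ref{under} now identifies the underlying spectrum of $\overline D(L)$. The universal extension with section is $\overline D(L)\times_{D(L)}\overline D(L)\to\overline D(L)$ with the diagonal. Its restriction to the fiber $L$ is $L\times L\to L$ with the diagonal, which proves (2).
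\end{proof}

\begin{defi}
The \emph{Chevalley--Eilenberg complex} $C_{\CE}(L,L)$ is the fiber of the map of spectra $\ad:L\to\Sigma\overline C_{\CE}(L,L)$.
\end{defi}
As in the rational case, it is obtained from the derivations by adjoining $L$ along the inner derivations. By Theorem \ref{class} its suspension underlies $D(L)$. From now on we write $\Sigma C_{\CE}(L,L)$ and $\Sigma\overline C_{\CE}(L,L)$ for the Lie algebras $D(L)$ and $\overline D(L)$. They are determined by their universal properties in $\Lie$, with no reference to spaces.

\begin{rem}
Lemma \ref{limits}(2) gives
\[
C_{\CE}(L,L)\simeq\Phi\Map(X,X)\simeq\lim_{x\in X}\Phi(X,x)\simeq\map_{\one[\Omega X]}(\one,L).
\]
The ring $\one[\Omega X]$ is the universal enveloping algebra of $L$ \cite[Proposition 5.9]{BHS}. So this agrees with the description of Lie algebra cohomology as a derived functor of invariants.
\end{rem}

\section{Periodic models for classifying spaces}
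\begin{defi}
A \emph{pure decomposition} of a connected space $F$ is a map $q:F\to P$ to a connected space of height less than $n$, whose fibers $F_b$ are pure.
\end{defi}

\begin{lem}\label{exists}
If $F$ is connected and $V$ is a $d$-connected type $n$ complex, then $F\to P_VF$ is a pure decomposition.
\end{lem}
\begin{proof}
Let $Y$ be a fiber. By (B3), every map from $Y$ to a $V$-null space is nullhomotopic. The spaces $\tau_{\leq d}Y$, $K(\Q,j)$ and $K(\Z/\ell,j)$ for primes $\ell\neq p$ are $V$-null. Hence $Y$ is $d$-connected with $p$-torsion homotopy groups. By (B2), $\Phi_iY=0$ for $1\leq i<n$.
\end{proof}

Let $F$ be pointed, let $q:F\to P$ be a pure decomposition, and let $b_0$ be the image of the base point. Put $L=\LL(F)$, $G=\Omega P$ and $X_b=P_WF_b$. Since $\Phi P=0$, both maps $F\leftarrow F_{b_0}\to X_{b_0}$ are $\Phi$-equivalences, so $\LL X_{b_0}\simeq L$.

The spaces $X_b$ have no preferred base points, but $\Baut(X_b)$ does. We therefore get a diagram of Lie algebras
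\begin{equation}\label{action}
b\longmapsto\LL\Baut(X_b),\qquad b\in P.
\end{equation}
By Theorem \ref{class} its value at $b_0$ is $\Sigma C_{\CE}(L,L)$, so it is an action of $G$ on this Lie algebra. The same theorem shows that the restricted action of $\Omega F$ is induced by the action of $\Omega F$ on $L$ by change of base point.

\begin{theorem}\label{main}
Let $F$ be a pointed connected space which is finitely dominated or has height at most $n$. Let $F\to P$ be any pure decomposition, and put $L=\LL(F)$ and $G=\Omega P$.
\begin{enumerate}
\item There is an equivalence of Lie algebras
\[
\LL\Baut(F)\simeq\big(\Sigma C_{\CE}(L,L)\big)^{hG}.
\]
Its composite $\varepsilon$ with the forgetful map to $\Sigma C_{\CE}(L,L)$ classifies the extension
\[
L\to\LL\Baut_*(F)\to\LL\Baut(F).
\]
\item There is an equivalence of Lie algebras
\[
\LL\Baut_*(F)\simeq\big(\Sigma C_{\CE}(L,L)\big)^{hG}\times_{\Sigma C_{\CE}(L,L)}\Sigma\overline C_{\CE}(L,L).
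\]
\item For the decomposition of Lemma \ref{exists}, the equivalence in (1) is $\Aut(F)$-equivariant. The group $\Aut(F)=\Omega\Baut(F)$ acts on the left by change of base point, and on the right through its action on $P$ and the diagram (\ref{action}).
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\Gamma=\lim_{b\in P}\Aut(F_b)$ be the group of self-equivalences of $F$ over $P$. There is a fiber sequence
\[
\Map_P(F,F)\to\Map(F,F)\xrightarrow{q_*}\Map(F,P)
\]
over the point $q$. Its base has height less than $n$, because $P$ does. So the first map is a $\Phi$-equivalence, and $\LL B\Gamma\simeq\LL\Baut(F)$.

The homomorphisms $\Gamma\to\Aut(F_b)\to\Aut(X_b)$ are natural in $b$. They define a map of Lie algebras
\[
\kappa:\LL B\Gamma\longrightarrow\lim_{b\in P}\LL\Baut(X_b)=\big(\Sigma C_{\CE}(L,L)\big)^{hG}.
\]
We claim that it is an equivalence. On underlying spectra, $\kappa$ is the suspension of
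\[
\Phi\Big(\lim_{b}\Map(F_b,F_b)\Big)\longrightarrow\lim_{b}\Phi\Map(X_b,X_b).
\]
Let $\nu:F_b\to X_b$ be the nullification map. Restriction along $\nu$ is an equivalence $\Map(X_b,X_b)\simeq\Map(F_b,X_b)$. Under it, $\Map(F_b,F_b)\to\Map(X_b,X_b)$ becomes composition with $\nu$.

Now write these mapping spaces as limits of pointed spaces over the points of $F_b$, and use $F=\colim_bF_b$. The map in question becomes the top row of the commutative square
\[
\xymatrix{
\Phi\Big(\lim\limits_{x\in F}(F_{q(x)},x)\Big)\ar[r]\ar[d]&\lim\limits_{b\in P}\Phi\Big(\lim\limits_{x\in F_b}(X_b,\nu x)\Big)\ar[d]\\
\lim\limits_{x\in F}\Phi(F_{q(x)},x)\ar[r]&\lim\limits_{b\in P}\lim\limits_{x\in F_b}\Phi(X_b,\nu x).
}
\]
The bottom map is an equivalence because $\nu$ is a $\Phi$-equivalence. The right map is an equivalence by Lemma \ref{limits}(2), as the $X_b$ are $W$-null. The same lemma applies to the left map. Indeed, either $F$ is finitely dominated, or $F$ and $P$ are null for a common type $n+1$ complex and then so are all the $F_b$. This proves the claim.

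The maps $F\leftarrow F_{b_0}\to X_{b_0}$ are $\Gamma$-equivariant. Their homotopy orbits are maps of fibrations over $B\Gamma$ which are $\Phi$-equivalences on fibers. So $\LL$ takes the three fibrations to equivalent extensions of $\LL B\Gamma$ by $L$. The first fibration is pulled back from $\Baut(F)$, and the last from $\Baut(X_{b_0})$. By Theorem \ref{class}(1), the map $\varepsilon$ therefore classifies the stated extension. This completes the proof of (1). Part (2) follows, since this extension is the pullback of the universal one along $\varepsilon$.

For (3), observe that $P_VF$, the diagram (\ref{action}), the group $\Gamma$ and the maps $\kappa$ and $B\Gamma\to\Baut(F)$ do not involve the base point of $F$. They are functorial on the $\infty$-groupoid of spaces equivalent to $F$. This groupoid is $\Baut(F)$, and naturality over it is the asserted equivariance.
\end{proof}

If $G$ is $T(n)$-acyclic, then $\varepsilon$ is an equivalence. Indeed, for any object $N$ of $\C$ with a $G$-action we then have $N^{hG}=\map_{\one[G]}(\one,N)\simeq N$. The next lemma, of a kind familiar from \cite{B3,BHS}, says when this applies.

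\begin{lem}\label{acyclic}
Let $P$ be an $(n+1)$-connected space of height less than $n$, such that $\pi_{n+2}P$ is torsion and $\Phi_iP=0$ for $1\leq i<n$. Then $\Omega P$ is $T(n)$-acyclic.
\end{lem}
\begin{proof}
Applying Lemma \ref{limits}(1) for $i=n-1,\ldots,1$ shows that $P$ has height $0$. By (B1) it is null for a mod $p$ Moore space, so $\pi_jP$ is uniquely $p$-divisible for large $j$. A sufficiently connected cover of $\Omega P$ thus has trivial mod $p$ homology, and is $T(n)$-acyclic.

A fibration with $T(n)$-acyclic fiber is a $T(n)$-equivalence. So it remains to show that $K(\pi,j)$ is acyclic if $j\geq n+2$, or if $j=n+1$ and $\pi$ is torsion. The space $K(\Z/p,n+1)$ is $T(n)$-acyclic by \cite{CSY}, and $K(\Z/\ell,n+1)$ has trivial mod $p$ homology for primes $\ell\neq p$. Extensions, filtered colimits and path fibrations give the result for torsion $\pi$ and all $j\geq n+1$. For torsion-free $\pi$ and $j\geq n+2$, use the fibration
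\[
K(\pi\otimes\Q/\Z,j-1)\to K(\pi,j)\to K(\pi\otimes\Q,j).
\]
A general $\pi$ is an extension of a torsion-free group by a torsion group.
\end{proof}

\begin{cor}\label{plain}
Let $F$ be finitely dominated or of height at most $n$. Suppose that $F$ is $(n+1)$-connected, that $\pi_{n+2}F$ is torsion, and that $\Phi_iF=0$ for $1\leq i<n$. Then
\[
\LL\Baut(F)\simeq\Sigma C_{\CE}(L,L),\qquad\LL\Baut_*(F)\simeq\Sigma\overline C_{\CE}(L,L),
\]
and $\LL$ takes the universal fibration with fiber $F$ to the universal extension by $L$.
\end{cor}
\begin{proof}
The fibers of a pure decomposition $F\to P$ are $(n+2)$-connected and are annihilated by $\Phi_i$ for $1\leq i<n$. So $P$ satisfies the hypotheses of Lemma \ref{acyclic}, and $\varepsilon$ is an equivalence.
\end{proof}

We turn to the Harrison complexes. Let $A=\one^F$ be the commutative algebra of $T(n)$-local cochains of $F$, augmented by the base point. Evaluation gives a map $\eta:F\to Y=\Map(A,\one)$ to the space of algebra maps. By Proposition \ref{der} it induces a map
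\[
c_F:\Phi F\longrightarrow\Phi Y\simeq\Der(A,\one).
\]
This is a $T(n)$-local form of the comparison map of Behrens and Rezk \cite{BR}. They relate it to the convergence of the Goodwillie tower, which holds for spheres and fails for wedges of spheres \cite{BH}. We will not need these facts.

Sending a self-equivalence $f$ to $(f^{-1})^*$ defines maps of Lie algebras
\[
h:\LL\Baut(F)\to\Sigma C_{\Harr}(A,A),\qquad h_*:\LL\Baut_*(F)\to\Sigma\overline C_{\Harr}(A,A).
\]

\begin{theorem}\label{harr}
Let $F$ be a pointed connected space which is finitely dominated or has height at most $n$. Then $h$ and $h_*$ are both equivalences if and only if $c_F$ is an equivalence.
\end{theorem}
\begin{proof}
Since $A=\lim_F\one$, we have $\Map(A,A)=\Map(F,Y)$, and $f\mapsto f^*$ becomes composition with $\eta$. Consider the map of fiber sequences
\[
\xymatrix{
\Map_*(F,F)\ar[r]\ar[d]&\Map(F,F)\ar[r]\ar[d]&F\ar[d]^\eta\\
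\Map_{\mathrm{aug}}(A,A)\ar[r]&\Map(A,A)\ar[r]&Y.
}
\]
Up to inversion and a shift, $\Phi$ takes the vertical maps to $h_*$, $h$ and $c_F$. So if two of these are equivalences, then so is the third.

The space $Y$ is $W$-null. By Lemma \ref{limits}(2), the middle map therefore induces the limit over $x\in F$ of the maps $\Phi(F,x)\to\Phi(Y,\eta x)$. As $F$ is connected, each of these is equivalent to $c_F$. Hence $h$ is an equivalence whenever $c_F$ is, and the theorem follows.
\end{proof}

\begin{example}
For $n=1$, Corollary \ref{plain} applies to every $2$-connected finite complex with finite $\pi_3$. For any $n$, it applies to $F=\Sigma^2V$, where $V$ is an $n$-connected type $n$ complex with a $v_n$ self-map. Indeed $P_FF$ is contractible, so $\Phi_iF=0$ for $i<n$ by (B2). Here $L$ is the free Lie algebra on $E=L_{T(n)}\Sigma^\infty F$, by \cite[Theorem 2.13 and its proof]{He}. Thus $\Baut_*(F)$ is modeled by the derivations of a free Lie algebra, with underlying spectrum $\Sigma\map(E,L)$. This parallels the rational model for a wedge of spheres.
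\end{example}

\section{Necessity of the hypotheses: examples}
We first show that acyclicity of $G$ is the exact condition for omitting the fixed points over a given base.

\begin{theorem}\label{sharp}
Let $P$ be a pointed connected space of height less than $n$. The map $\varepsilon:\LL\Baut(F)\to\Sigma C_{\CE}(L,L)$ is an equivalence for all $F$ of height at most $n$ with a pure decomposition $F\to P$ if and only if $\Omega P$ is $T(n)$-acyclic.
\end{theorem}
\begin{proof}
Sufficiency was noted after Theorem \ref{main}. For necessity, choose a finite type $n$ spectrum $Z$. Let $G_b$ be the space of paths from $b_0$ to $b$, and put
\[
N_b=Z\otimes\one[G_b],\qquad F_b=\Omega^\infty\tau_{>d}N_b,\qquad F=\colim_{b\in P}F_b.
\]
The spectrum $N_b$ is $T(n)$-local, $p$-torsion, and $T(i)$-acyclic for $1\leq i<n$. Hence $F_b$ is pure and $\Phi F_b\simeq N_b$. It is also $W$-null, being the $d$-connected cover of a $W$-null space. So $X_b=F_b$, the space $F$ has height at most $n$, and $F\to P$ is a pure decomposition.

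Each $F_b$ is an infinite loop space, naturally in $b$. Translation and evaluation at $0$ give natural pointed maps $F_b\to\Map(F_b,F_b)\to F_b$ whose composite is the identity. Thus the diagram $b\mapsto\Sigma N_b$ is a retract of the diagram of spectra underlying (\ref{action}).

Suppose that $\varepsilon$ is an equivalence. By Theorem \ref{main}, the retract $\lim_PN\to N_{b_0}$ is then an equivalence too. Since $P$ is connected, the diagram $N$ is constant, and so $N_{b_0}\to\colim_PN$ has a retraction. This map is the augmentation $Z\otimes\one[\Omega P]\to Z\otimes\one$, which also has a section. It is therefore an equivalence. Since $Z\otimes-$ is conservative on $\C$, the space $\Omega P$ is $T(n)$-acyclic.
\end{proof}

\begin{example}\label{three}
A $T(n)$-acyclic space is $K(n)$-acyclic. For each $P$ below we check that $\Omega P$ is not $K(n)$-acyclic. Theorem \ref{sharp} then gives a space $F$ of height at most $n$ for which $\varepsilon$ is not an equivalence. In each case $F$ satisfies two of the three conditions of Corollary \ref{plain}.
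\begin{enumerate}
\item Take $P=K(\Z/p,n+1)$. Then $F$ is only $n$-connected.
\item Take $P=K(\Z,n+2)$. Then $\pi_{n+2}F=\Z$.
\item Take $P=\Omega^\infty\tau_{>d}K(i)$ with $1\leq i<n$. Then $\Phi_iF\neq0$. Here $F$ is $d$-connected, and $d$ may be chosen arbitrarily large.
\end{enumerate}
In the first two cases we use the computation of Ravenel and Wilson \cite{RW}; for $p=2$ see \cite[Appendix]{JW}. In the third, the map $\Omega P\to\Omega^\infty\Sigma^{-1}K(i)$ is essential, so $\Omega P$ is not $K(i)$-acyclic. Bousfield proved that a $K(n)$-acyclic space is $K(i)$-acyclic for $1\leq i\leq n$ \cite{B2}, so $\Omega P$ is not $K(n)$-acyclic either.
\end{example}

\begin{example}
The hypothesis of Theorem \ref{main} cannot be replaced by finite type. Let $k(n)$ be connective Morava $K$-theory, and put
\[
E=\bigoplus_{j\geq1}\Sigma^{d+j}k(n)/v_n^j,\qquad F=\Omega^\infty E.
\]
The space $F$ is $d$-connected and its homotopy groups are finite $p$-groups. Each summand of $E$ has finitely many nonzero homotopy groups, so $\Phi_iF=L_{T(i)}E=0$ for all $i\geq1$. Thus $F$ is pure and $L=0$, and the right side of (\ref{intro}) vanishes.

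On the other hand $\Phi\Aut(F)\simeq L_{T(n)}M$, where $M$ is the $k(n)$-module $\map(\Sigma^\infty_+F,E)$. Let $x\in\pi_0M$ be the class of the identity of $F$. For $j>r$, the class $v_n^rx$ restricts nontrivially to the bottom sphere of the $j$th summand. So $M\to v_n^{-1}M$ is a nonzero map to a $T(n)$-local spectrum, and $\LL\Baut(F)\neq0$.
\end{example}

\section{Future directions}
The spaces in Example \ref{three} are infinite. We do not know whether, for $n\geq2$, the fixed points in Theorem \ref{main} can be omitted for highly connected finite complexes, for instance for spheres.

The equivariance in Theorem \ref{main}(3) describes how $\pi_1\Baut(F)$ acts on the model, but says nothing about the structure of this group. It would be interesting to know what replaces, at positive height, the algebraic group of \cite[Theorem 5.1(3)]{Laz}.

\end{document}
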